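\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Take a strongly admissible $p$-adic Lie extension $L/F$ of CM-fields, and
let $K$ be the cyclotomic $\zp$-extension of $F$. Assuming $\mu = 0$,
Hachimori and Sharifi found the rank of the minus part of the unramified
Iwasawa module of $L$ over the Iwasawa algebra of $\Gal(L/K)$, and so showed
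that this module need not be pseudo-null. We give a short proof of their
formula. It uses the reciprocity law, the freeness of the maximal pro-$p$
Galois groups of $K$ and its localizations, and Nakayama's lemma. The proof
allows $\Gal(L/K)$ to have torsion, and Kida's formula, on which the original
proof depends, comes out as the case of a finite group.
\end{abstract}

\title[On the ranks of Iwasawa modules]{On the ranks of Iwasawa modules\\
of CM-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an odd prime $p$. For an algebraic extension $L$ of $\Q$, write $X_L$ for
the Galois group of the largest abelian pro-$p$ extension of $L$ that is
everywhere unramified. For a profinite group $G$, put
$\Lambda(G) = \zp[[G]]$. Throughout, modules are compact left modules,
homomorphisms are continuous, tensor products are completed, and primes are
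finite.

Let $F$ be a number field and $K$ its cyclotomic $\zp$-extension. Following
Y.~Hachimori and R.~Sharifi \cite{HS}, we call a Galois extension $L/F$ {\em
strongly admissible} if $L \supset K$, only finitely many primes ramify, and
$\mc{G} = \Gal(L/F)$ is a torsion-free pro-$p$ $p$-adic Lie group of
dimension at least $2$. A finitely generated $\Lambda(\mc{G})$-module $M$ is
called {\em pseudo-null} when $\Ext^i_{\Lambda(\mc{G})}(M,\Lambda(\mc{G}))$
vanishes for $i = 0$ and $i = 1$.

A conjecture of R.~Greenberg \cite[Conjecture 3.5]{Gr} predicts that $X_L$ is
pseudo-null when $L$ is the compositum of the $\zp$-extensions of $F$.
Hachimori and Sharifi showed that the analogue for strongly admissible
extensions is false. Their counterexamples come from the following formula
\cite[Theorem 1.2]{HS}. Here $M^-$ is the part of $M$ on which complex
conjugation acts by $-1$, and $L^+$ is the maximal real subfield of $L$. The
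hypothesis $\mu(X_K^-) = 0$ says that $X_K^-$ is finitely generated over
$\zp$, and $\lambda(X_K^-)$ is its $\zp$-rank.

\begin{theorem}[Hachimori--Sharifi] \label{main}
Suppose that $L/F$ is a strongly admissible extension of CM-fields with
$\mu(X_K^-) = 0$, and put $G = \Gal(L/K)$. Put $\delta = 1$ if
$\mu_p \subset F$ and $\delta = 0$ otherwise. Denote by $Q_{L/K}$ the set of
primes of $K^+$ not above $p$ that are split in $K$ and ramified in $L^+$.
Then $X_L^-$ is finitely generated over $\Lambda(G)$, and
$$
  \rk_{\Lambda(G)} X_L^- = \lambda(X_K^-) - \delta + |Q_{L/K}|.
$$
The $\Lambda(\mc{G})$-module $X_L^-$ fails to be pseudo-null exactly when
this number is positive.
\end{theorem}

We know of two earlier proofs. The one in \cite{HS} applies Y.~Kida's formula
\cite{Ki} to the finite layers of $L/K$. It then bounds the errors in a
control theorem, using the structure of uniform groups, and concludes with an
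asymptotic formula of M.~Harris and S.~Howson for ranks of coinvariants.
T.~Kataoka \cite{Ka1} gave a more direct proof by means of Selmer complexes.
His method draws on the perfectness and base change theorems for Iwasawa
cohomology, on Poitou--Tate duality in the derived category, and on the local
and global Euler characteristic formulas. In \cite{Ka2}, he also determined
when $X_L^-$ is pseudo-null under weaker hypotheses, by an argument that does
not give the rank.

Our proof needs none of these tools. By class field theory, $X_L^-$ is the
cokernel of a map $\rho$ from a product of inertia groups to the minus part
of the Galois group of the maximal abelian pro-$p$ extension of $L$, and the
kernel of $\rho$ comes from roots of unity. Because the maximal pro-$p$
Galois groups of $K$ and its localizations are free, $\rho$ factors as an
inclusion with an explicit cokernel followed by a map of projective
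$\Lambda(G)$-modules. These projective modules have infinite rank, but
Nakayama's lemma shows that the index of a map between them may be computed
on $G$-coinvariants, that is, over $K$. This accounts for the term
$\lambda(X_K^-) - \delta$, and the inclusion accounts for $|Q_{L/K}|$.

The closest earlier work is \cite{Ka1}. The principle that formulas of this
type express the invariance of an Euler characteristic under base change is
found there, and Lemma \ref{index} is an elementary counterpart of its
theorem on perfect complexes. The exact sequence of Lemma \ref{free} is the
classical one of Lyndon and Gruenberg. It was used in Iwasawa theory by
T.~Nguyen Quang Do \cite{Ng} and U.~Jannsen \cite{Ja}, and related
constructions are applied to units and class groups in \cite{RW} and
\cite{Ka3}. A link between Kida's formula and free pro-$p$ groups goes back
to K.~Iwasawa \cite{Iw}. It concerns totally real fields and restricted
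ramification, where freeness depends on $\mu = 0$. What we add is the
factorization of $\rho$. It is obtained by letting every prime ramify, which
makes freeness unconditional, and it reaches $X_L^-$ without Kummer duality.

The paper is arranged as follows. Section \ref{modules} contains three lemmas
on modules. In Section \ref{general}, we prove Theorem \ref{second}, which
contains both Theorem \ref{main} and its variant \cite[Theorem 4.1]{HS} for
quotients of $X_L$ in which given primes split. In Section \ref{examples}, we
give an example and recover Kida's formula.

\section{Iwasawa modules} \label{modules}

In this section, $G$ is a pro-$p$ $p$-adic Lie group, possibly finite, and
$R = \Lambda(G)$. The ring $R$ is local and Noetherian \cite[V.2.2.4]{La}.
Nakayama's lemma says that a map $f$ of $R$-modules is onto if the map $f_G$
on coinvariants is. In particular, $M$ is finitely generated over $R$ if
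$M_G$ is so over $\zp$.

If $G$ is torsion-free, then $R$ is a domain \cite{Ne}, and $\rk_R M$ is the
dimension of $M$ after extending scalars to the skew field of fractions. For
other $G$, we fix a torsion-free open normal subgroup $G'$
\cite[Corollary 8.34]{DdMS} and put
$\rk_R M = [G:G']^{-1}\rk_{\Lambda(G')} M$. Rank is additive on finitely
generated modules. With the convention $1/\infty = 0$, we have
\begin{equation} \label{perm}
  \rk_R \zp[[G/H]] = 1/|H|
\end{equation}
for every closed subgroup $H$ of $G$. Indeed, if $H$ is finite, then $G/H$
consists of $[G:G']/|H|$ free $G'$-orbits. If $H$ is infinite, then each of
the finitely many orbits has nontrivial stabilizer, and so contributes a
proper quotient of the domain $\Lambda(G')$.

Call a map $f$ of $R$-modules {\em Fredholm} if its kernel and cokernel are
finitely generated, and in that case put
$$
  \ind f = \rk_R \coker f - \rk_R \ker f.
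$$
By the kernel-cokernel sequence of a composite, if two of $f$, $g$, and $gf$
are Fredholm, then so is the third, and $\ind gf = \ind g + \ind f$.

\begin{lemma} \label{index}
Let $f \colon P \to P'$ be a map of projective $R$-modules, not necessarily
finitely generated. If $f_G$ is Fredholm over $\zp$, then $f$ is Fredholm
over $R$, and $\ind f = \ind f_G$.
\end{lemma}

\begin{proof}
Lifting generators of $\coker f_G$, extend $f$ to a map
$h \colon P \oplus R^b \to P'$ with $h_G$ onto. Then $h$ is onto, and hence
split. Its kernel $Z$ is therefore projective, and $Z_G = \ker h_G$.
Projection to $R^b$ gives exact sequences
\begin{gather*}
  0 \to \ker f \to Z \to R^b \to \coker f \to 0, \\
  0 \to \ker f_G \to Z_G \to \zp^b \to \coker f_G \to 0.
\end{gather*}
By the second, $Z_G$ is finitely generated. So $Z$ is a finitely generated
projective module over a local ring, and $Z \cong R^a$ for some $a$. Thus $f$
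is Fredholm, and both indices equal $b-a$.
\end{proof}

Our projective modules will come from free pro-$p$ groups, of possibly
infinite rank. We write $I_\Phi$ for the augmentation ideal of
$\Lambda(\Phi)$.

\begin{lemma} \label{free}
Let $\Phi$ be a free pro-$p$ group, and let $\pi \colon \Phi \to G$ be a
homomorphism with kernel $N$ and image $H$. Then
$P(\Phi) = R \otimes_{\Lambda(\Phi)} I_\Phi$ is a product of copies of $R$,
and there is an exact sequence
$$
  0 \to R \otimes_{\Lambda(H)} N^{\ab} \to P(\Phi) \to R \to \zp[[G/H]] \to 0
$$
whose first two maps are $r \otimes n \mapsto r \otimes (n-1)$ and
$r \otimes x \mapsto r\pi(x)$.
\end{lemma}

\begin{proof}
A map from $P(\Phi)$ to a finite $R$-module $M$ is the same as a crossed
homomorphism $\Phi \to M$, or a splitting of $M \rtimes \Phi \to \Phi$. Its
values on a basis $(x_i)$ of $\Phi$ can be any elements of $M$, almost all
zero. So $P(\Phi)$ is the product of copies of $R$ generated by the
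$1 \otimes (x_i-1)$. Next, the $N$-homology of
$0 \to I_\Phi \to \Lambda(\Phi) \to \zp \to 0$ gives the exact sequence
$$
  0 \to N^{\ab} \to (I_\Phi)_N \to \Lambda(H) \to \zp \to 0,
$$
to which we apply the exact functor $R \otimes_{\Lambda(H)} -$.
\end{proof}

The last lemma is needed only for the final sentence of Theorem \ref{main}.
It goes back to O.~Venjakob \cite[Proposition 5.4]{Ve} (see also \cite{SV}
and \cite[Lemma 3.1]{HS}), and we include a proof for completeness.

\begin{lemma} \label{pnull}
Let $\mc{G}$ be a torsion-free pro-$p$ $p$-adic Lie group containing $G$ as a
closed normal subgroup with $\mc{G}/G \cong \zp$. Let $M$ be a
$\Lambda(\mc{G})$-module that is finitely generated over $R$. Then $M$ is
pseudo-null if and only if $\rk_R M = 0$.
\end{lemma}

\begin{proof}
Write $\mc{G} = G \rtimes \Gamma$, and put $B = \Lambda(\mc{G})$ and
$E^i = \Ext^i_R(M,R)$. Letting $\Gamma$ act on $R$ by conjugation, we have
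$B = R \otimes_{\zp} \Lambda(\Gamma)$, and hence
$\Ext^i_R(M,B) = E^i \otimes_{\zp} \Lambda(\Gamma)$, with $\Gamma$ acting
diagonally. The substitution
$e \otimes \gamma \mapsto \gamma^{-1}e \otimes \gamma$ turns this into the
action on the second factor alone, so the invariants vanish and the
coinvariants are $E^i$. The Hochschild--Serre sequences with coefficients in
the finite quotients of $B$ consist of finite groups, and in the limit they
give
$$
  0 \to \Ext^{i-1}_R(M,B)_\Gamma \to \Ext^i_B(M,B) \to
  \Ext^i_R(M,B)^\Gamma \to 0.
$$
Thus $\Hom_B(M,B) = 0$ and $\Ext^1_B(M,B) \cong \Hom_R(M,R)$. As $R$ is a
Noetherian domain, the last group vanishes exactly when $\rk_R M = 0$.
\end{proof}

\section{Lie extensions of CM-fields} \label{general}

In this section, we prove Theorem \ref{main} in a more general form. Let $F$
be a CM number field, with $K$ and $\delta$ as before. Let $L$ be a CM-field
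that is Galois over $K$, with only finitely many primes of $K$ ramified, and
such that $G = \Gal(L/K)$ is a pro-$p$ $p$-adic Lie group. We allow $G$ to be
finite or trivial, and $L$ need not be Galois over $F$. Put $R = \Lambda(G)$.

For a prime $v$ of $K$, let $K_v$ be the union of the completions at $v$ of
the number fields in $K$, and let $G_v \subset G$ be a decomposition group.
Recall that each prime of $F$ has open decomposition group in $\Gal(K/F)$. If
$v \mid p$, then $K_v$ has finite residue field. If $v \nmid p$, then $K_v$
has no nontrivial unramified $p$-extension, so $G_v \neq 1$ exactly when $v$
ramifies in $L$.

Fix a finite set $T$ of primes of $F^+$, and let $X_{L,T}$ be the quotient of
$X_L$ by the decomposition groups at the primes above $T$. Choose one prime
of $K$ above each prime of $K^+$ that splits in $K$, and let $V$ be the set
of chosen primes. Define the finite sets
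\begin{align*}
  W &= \{ v \in V : v \text{ lies above } p \text{ but not above } T \}, \\
  Q^T_{L/K} &= \{ v \in V - W : G_v \neq 1 \}.
\end{align*}

\begin{theorem} \label{second}
If $\mu(X_{K,T}^-) = 0$, then $X_{L,T}^-$ is finitely generated over $R$, and
$$
  \rk_R X_{L,T}^- - \frac{\delta}{|G|} = \lambda(X_{K,T}^-) - \delta
  + \sum_{v \in Q^T_{L/K}} \Bigl(1 - \frac{1}{|G_v|}\Bigr).
$$
\end{theorem}

\begin{remark}
If $L/F$ is strongly admissible, then $G$ and all nontrivial $G_v$ are
infinite, so the rank is $\lambda(X_{K,T}^-) - \delta + |Q^T_{L/K}|$. This is
\cite[Theorem 4.1]{HS}. Taking $T$ empty and applying Lemma \ref{pnull}, we
obtain Theorem \ref{main}.
\end{remark}

Let $\Omega$ and $\Omega_v$ be the maximal pro-$p$ extensions of $K$ and
$K_v$, with Galois groups $\Phi$ and $\Phi_v$. These groups are free, for the
following standard reason. If a totally imaginary algebraic extension of $\Q$
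has local degree divisible by $p^\infty$ at every finite prime, as $K$ does,
then its absolute Galois group has $p$-cohomological dimension at most $1$
\cite[II.3.3, Proposition 9]{Se}. The same then holds for its decomposition
groups. Inflation from the maximal pro-$p$ quotient of a profinite group is
injective on $H^2(-,{\bf F}_p)$, and a pro-$p$ group with
$H^2(-,{\bf F}_p) = 0$ is free \cite[I.4.2]{Se}.

For each $v$, a $K$-embedding $\Omega \to \Omega_v$ gives a map
$\Phi_v \to \Phi$ and a prime $w$ of $L$ above $v$. Every open subgroup of
$\Phi$ contains the images of almost all $\Phi_v$, because almost all $v$ are
unramified, and hence split completely, in a given finite $p$-extension of
$K$. The sums over $v$ below therefore converge.

Fix a complex conjugation $c \in \Gal(\Omega/K^+)$. It acts on $\Phi$ by
conjugation, and it acts trivially on the quotient $G$ because $L$ is CM. We
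choose the embeddings so that the action on $\Phi$ lifts to isomorphisms
$c \colon \Phi_v \to \Phi_{cv}$ with $c^2 = 1$. For $v \in V$, choose any
embedding at $v$ and transport it to $cv$ by $c$. If $cv = v$, then
$\Gal(\Omega_v/K_v^+)$ contains an involution. By Sylow's theorem, its
restriction to $\Omega$ is conjugate to $c$ under $\Phi$, and we adjust the
embedding so that it equals $c$.

Let $N$ and $N_v$ be the kernels of $\Phi \to G$ and $\Phi_v \to G$, and take
$G_v$ to be the image of $\Phi_v$. Then $N^{\ab}$ and $N_v^{\ab}$ are the
Galois groups of the maximal abelian pro-$p$ extensions of $L$ and $L_w$. Let
$A_v = N_v^{\ab}$ if $v$ lies above $T$, and otherwise let $A_v$ be the
inertia subgroup of $N_v^{\ab}$. Put
$$
  \mc{A}_L = \prod_v R \otimes_{\Lambda(G_v)} A_v,
$$
where $v$ runs over all primes of $K$. Summing the maps $A_v \to N^{\ab}$ and
taking minus parts, we obtain a map of $R$-modules
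$$
  \rho_L \colon \mc{A}_L^- \to (N^{\ab})^-.
$$
The next lemma is a standard consequence of class field theory.

\begin{lemma} \label{cft}
The cokernel of $\rho_L$ is $X_{L,T}^-$. Its kernel is isomorphic to
$\zp^\delta$ if $G$ is finite, and is zero if $G$ is infinite.
\end{lemma}

\begin{proof}
Let $E$ be a finite extension of $F$ in $L$. Let $\mc{U}_E$ be the
$p$-completion of its group of $T$-units, and let $\mf{X}_E$ be the Galois
group of its maximal abelian pro-$p$ extension. Let $\mc{A}_E$ be the product
of the $p$-completions of the groups $E_u^\times$ for $u$ above $T$ and of
the local unit groups at all other primes $u$ of $E$. The reciprocity law
gives an exact sequence
$$
  0 \to \mc{U}_E^- \to \mc{A}_E^- \to \mf{X}_E^- \to X_{E,T}^- \to 0.
$$
For exactness on the left, note that $E$ is CM, so an element of $\mc{U}_E^-$
with all valuations zero lies in the group $\mu_E$ of $p$-power roots of
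unity in $E$, and $\mu_E$ injects into $\mc{A}_E$.

Now take the inverse limit over $E$ under norm maps, which is exact by
compactness. The limit of the $\mc{A}_E$ is $\mc{A}_L$, by local class field
theory and because $G$ permutes the primes above each $v$ transitively. The
middle map thus becomes $\rho_L$. Its cokernel is as stated, and its kernel
is $\varprojlim \mc{U}_E^-$.

We claim that $\varprojlim \mc{U}_E^-/\mu_E = 0$. For $T$ empty, every term
is already zero. In general, it suffices to consider those $E$ for which no
prime above $T$ splits in $EK/E$, as they are cofinal. Let $E_n$ be the $n$th
layer of $EK/E$. Then $\Delta = \Gal(E_n/E)$ preserves the valuations of
$T$-units, so it acts trivially on $\mc{U}_{E_n}^-/\mu_{E_n}$. The norm
$\mu_{E_n} \to \mu_E$ is onto, and a finite module has Herbrand quotient $1$,
so $H^1(\Delta,\mu_{E_n}) = 0$. Taking $\Delta$-invariants, we find that
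$\mc{U}_E^-/\mu_E = \mc{U}_{E_n}^-/\mu_{E_n}$. The norm from $E_n$ to $E$ is
then multiplication by $p^n$ on this finitely generated $\zp$-module, and the
claim follows.

Hence $\ker \rho_L = \varprojlim \mu_E$. The limit over the number fields in
a finite extension $K'$ of $K$ in $L$ is $\zp(1)^\delta$, and the norm from a
larger such field $K''$ to $K'$ acts on it as multiplication by the $p$-power
$[K'':K']$. This gives the stated kernel.
\end{proof}

It remains to compute the index of $\rho_L$.

\begin{proof}[Proof of Theorem \ref{second}]
Apply Lemma \ref{free} to $\Phi \to G$ and to each $\Phi_v \to G$. The
modules $P(\Phi)$ and $\prod_v P(\Phi_v)$ are products of copies of $R$, and
$c$ acts $R$-linearly on them by $1 \otimes c$, so their minus parts are
projective. Since $c$ acts trivially on $G$, the map $P(\Phi) \to R$ is
$c$-invariant, and so $P(\Phi)^- = (N^{\ab})^-$. Therefore $\rho_L$ is the
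composite
\begin{equation} \label{factor}
  \mc{A}_L^- \xrightarrow{\ \iota_L\ } \Bigl(\prod_v P(\Phi_v)\Bigr)^-
  \xrightarrow{\ \phi_L\ } P(\Phi)^-,
\end{equation}
where $\iota_L$ is given by the injections of Lemma \ref{free} and $\phi_L$
is the sum of the maps induced by the $\Phi_v \to \Phi$.

We first treat the injection $\iota_L$. Its cokernel is $(\prod_v C_v)^-$,
where $C_v$ is the quotient of $P(\Phi_v)$ by $R \otimes_{\Lambda(G_v)} A_v$.
Lemma \ref{free} gives an exact sequence
\begin{equation} \label{local}
  0 \to R \otimes_{\Lambda(G_v)} (N_v^{\ab}/A_v) \to C_v \to R \to
  \zp[[G/G_v]] \to 0.
\end{equation}
For $v$ not above $T$, the group $N_v^{\ab}/A_v$ is the pro-$p$ part of the
absolute Galois group of the residue field of $L_w$. So for every $v$ it is
either $\zp$ or $0$, and the decomposition group of $w$ over $K^+$ acts
trivially on it. If $cv = v$, then $c$ acts trivially on both neighbors of
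$C_v$ in \eqref{local}, and $C_v^- = 0$. The other $C_v$ are interchanged in
pairs, so
$$
  \coker \iota_L \cong \prod_{v \in V} C_v.
$$
For $v \in V - W$, the first term of \eqref{local} vanishes. Then $C_v = 0$
unless $v \in Q^T_{L/K}$, and $C_v$ has rank $1 - 1/|G_v|$ by \eqref{perm}.
For $v \in W$, the first term is $\zp[[G/G_v]]$ or $0$. It can be $0$ only if
$G_v$ is infinite, since $K_v$ has finite residue field. In either case its
rank is $1/|G_v|$, so $C_v$ has rank $1$. Thus $\iota_L$ is Fredholm, and
\begin{equation} \label{iota}
  \ind \iota_L = |W| + \sum_{v \in Q^T_{L/K}} \Bigl(1 - \frac{1}{|G_v|}\Bigr).
\end{equation}

All of this applies with $K$ in place of $L$, with the same maps
$\Phi_v \to \Phi$ and with $\zp$ in place of $R$. By Lemma \ref{cft} and the
hypothesis, $\rho_K$ is Fredholm of index $\lambda(X_{K,T}^-) - \delta$, and
$\ind \iota_K = |W|$ by \eqref{iota}. So $\phi_K$ is Fredholm. Moreover,
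$(\phi_L)_G = \phi_K$, because $R_G = \zp$ and coinvariants commute with
products and with minus parts. Lemma \ref{index} now shows that $\phi_L$ is
Fredholm, with
\begin{equation} \label{phi}
  \ind \phi_L = \ind \phi_K = \lambda(X_{K,T}^-) - \delta - |W|.
\end{equation}

By \eqref{factor}, the map $\rho_L$ is Fredholm, and its index is the sum of
\eqref{iota} and \eqref{phi}. By Lemma \ref{cft}, it follows that $X_{L,T}^-$
is finitely generated and that this sum equals
$\rk_R X_{L,T}^- - \delta/|G|$.
\end{proof}

\section{Examples and Remarks} \label{examples}

We finish with two special cases. In the first, the proof gives a
presentation of $X_L^-$ as well as its rank.

\begin{example}
Take $F = \Q(\mu_p)$ and $T$ empty, and let $L/F$ be a strongly admissible
extension of CM-fields that is unramified outside $p$. The prime above $p$
does not split in $K/K^+$, so $W$ and $Q_{L/K}$ are empty and $\iota_L$ is an
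isomorphism. The module $X_K^-$ is free over $\zp$ of finite rank $\lambda$,
by \cite{FW} and \cite[Proposition 13.28]{Wa}. We may therefore take
$b = \lambda$ in the proof of Lemma \ref{index}, and then $a = 1$. The result
is an exact sequence
$$
  0 \to \Lambda(G) \to \Lambda(G)^{\lambda} \to X_L^- \to 0.
$$
So $X_L^-$ is not pseudo-null once $\lambda \ge 2$. Such fields $L$, for
instance with $p = 157$, are the counterexamples of \cite[Example 5.1]{HS}.
\end{example}

\begin{remark}
If $G$ is finite, then $\rk_R M = |G|^{-1}\rk_{\zp} M$. Theorem \ref{second}
then says that $\mu(X_{K,T}^-) = 0$ implies $\mu(X_{L,T}^-) = 0$ and
$$
  \lambda(X_{L,T}^-) - \delta = |G|\bigl(\lambda(X_{K,T}^-) - \delta\bigr)
  + \sum_{v \in Q^T_{L/K}} \bigl(|G| - [G:G_v]\bigr).
$$
For $T$ empty, this is Kida's formula \cite{Ki}. In \cite[Theorem 2.1]{HS},
the formula for finite $G$ is also proved under a hypothesis slightly weaker
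than $\mu = 0$. We do not recover that refinement, which is not needed for
Theorem \ref{main}.
\end{remark}

\end{document}
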